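\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\bu}{{\bullet}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}

\title[Completely Independent Subcollections]{Short Proofs of Kirkup's
Theorems on Completely Independent Subcollections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the tables whose margins along the faces of a simplicial complex
$\Delta$ are completely independent. Kirkup proved that the ideal of the
main component of this variety is the radical of the sum of a linear ideal
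and a toric ideal, and that it is perfect if $\Delta$ has at most three
facets. We prove the first theorem in a few lines by one substitution,
over any field and without the radical. We reduce the second to the
observation that a sum of three intervals of integers is an interval of
integers.

The same method gives a complex with four facets whose main component is
not Cohen--Macaulay. So the bound of three is sharp, and the perfection
that Kirkup conjectured for all complexes fails.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Set-Theoretic Statement}
The joint distribution of $n$ discrete random variables is an
$a_1\times\dots\times a_n$ table, and the distribution of a subcollection
is a margin of that table. A table is \emph{completely independent} if it
is a tensor product of vectors. Given a collection $\Delta$ of subsets of
$\{1,\dots,n\}$, a table is \emph{$\Delta$-independent} if its margin on
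each member of $\Delta$ is completely independent. Kirkup described these
tables as follows \cite[Theorem~1 and Corollary~9]{Kir}.

\begin{thm}\label{stat}
Let $B$ be a $\Delta$-independent table over a field, and suppose that its
entries have nonzero sum. Then $B=B^I+B^0$, where $B^I$ is completely
independent and every $\Delta$-margin of $B^0$ vanishes.
\end{thm}

\subsection{The Algebraic Statements}
Behind Theorem~\ref{stat} is a prime ideal $P_\Delta$, the ideal of all
relations among the $\Delta$-margins of a completely independent table.
Two kinds of relations are evident. The margins of any table satisfy
linear relations, which generate an ideal $K_\Delta$. The margins of a
completely independent table also factor, and this gives a toric ideal
$Q_\Delta$.

The main theorem of \cite{Kir}, Theorem~7 there, says that
$P_\Delta=\rad(K_\Delta+Q_\Delta)$. Its proof is a case analysis of the
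points of $V(K_\Delta+Q_\Delta)$ according to which margins vanish. When
$\Delta$ has at most three facets, Kirkup removes the radical by means of
three successive principal radical systems. Three further inductions on
intersections of primes then give his second main theorem, that $P_\Delta$
is perfect in this case \cite[Theorems~22 and~23]{Kir}. He conjectured
that both conclusions hold for every complex \cite[Conjecture~28]{Kir}.

We prove both main theorems without using any result of \cite{Kir}.
Theorem~\ref{main} gives $P_\Delta=K_\Delta+Q_\Delta$ for every $\Delta$.
Theorem~\ref{three} gives perfection for three facets, and
Proposition~\ref{four} shows that it can fail for four.

\subsection{Earlier Work}
The idea of trading the last value of each random variable for the sum
over all its values is not new. It gives the M\"obius parameters of Drton
and Richardson \cite{DR}. Sullivant applied it to these models for $n=3$
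\cite[\S4.3.2]{Sul}. Boege, Petrovi\'c and Sturmfels applied it for all
$n$, proving that the model is toric and finding its dimension
\cite[Theorem~10 and Corollary~11]{BPS}; see \cite{PS} for a wider class
of models.

The treatment in \cite{BPS} is the simplest that we know. It is written
over the real numbers and does not state Theorem~\ref{main}, although that
equality can be deduced from it. It sets up an invertible change of
coordinates on the space of tables, shows that the Segre variety is
preserved, proves Theorem~\ref{stat}, and so exhibits the model as a cone
over a coordinate projection of the Segre variety. Our proof keeps the
underlying idea and omits these four steps. It needs only a rewriting rule
for margins, which appears in \cite[Lemma~8]{BPS} and goes back to
\cite{HS}, and a substitution in the parameters.

The larger saving is in Theorem~\ref{three}, for which we know of no
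earlier proof besides Kirkup's. When all $a_j=2$, the monomial algebra that
we use is the toric ring of $\Delta$ studied by Herzog, Moradi and Qureshi
\cite{HMQ}, whose results on quasi-forests include the case of two facets.
The connection between normality of such rings and integer rounding is due
to \cite{BDV,DRV}. What we add is that for three facets the rounding
problem is about intervals. Perfection for general $\Delta$ is listed as
open in \cite[\S4]{BPS}.

\subsection{Overview}
Section~\ref{defsec} fixes the notation. Section~\ref{mainsec} proves the
main theorem, identifies $P_\Delta$ with the main component, and proves
Theorem~\ref{stat}. Section~\ref{threesec} treats three facets. Beyond
basic facts about depth, it uses Hochster's theorem on monomial algebras,
and we include a proof of the case that we need. Section~\ref{exsec}
contains the example with four facets. We do not revisit Kirkup's results
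on the other components or on the radicality of the independence ideal.

\section{Tables and Their Ideals}\label{defsec}

\subsection{Marginal Tables}
Let $\K$ be any field, and let $R=\K[x_{i_1,\dots,i_n}]$, where
$1\le i_j\le a_j$. An \emph{index} is a tuple $u=(u_1,\dots,u_n)$ with
$u_j\in\{1,\dots,a_j,\bu\}$, and its support is
$\supp u=\{j\mid u_j\ne\bu\}$. We write $u[j,i]$ for the index obtained
from $u$ by putting $i$ in position $j$. The linear form $x_u\in R$ is the
sum of the variables whose subscripts agree with $u$ on $\supp u$. Thus
the $x_u$ with support $F$ are the entries of the margin on $F$ of the
generic table. We abbreviate $x_{\bu,\dots,\bu}$, the sum of all the
variables, to $x_+$.

The independence ideal $I_\Delta\subset R$ is generated by the minors
\begin{equation}\label{minor}
x_ux_v-x_{u[j,v_j]}\,x_{v[j,u_j]},\qquad j\in\supp u=\supp v\in\Delta .
\end{equation}
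They vanish on every $\Delta$-independent table. A minor of a smaller
margin is a sum of minors of a larger one. We therefore assume from now on
that $\Delta$ is a simplicial complex, that is, nonempty and closed under
taking subsets.

\subsection{The Ideals $K_\Delta$, $Q_\Delta$ and $P_\Delta$}
Consider the polynomial rings
\[
S_\Delta=\K[X_u\mid\supp u\in\Delta],\qquad
Y=\K[y_{j,i}\mid 1\le j\le n,\ 1\le i\le a_j],
\]
and $Y^\bu=Y[y_{1,\bu},\dots,y_{n,\bu}]$. Define homomorphisms by
\begin{align*}
\tau&\colon S_\Delta\to R, & X_u&\mapsto x_u,\\
\eta&\colon S_\Delta\to Y^\bu, & X_u&\mapsto\textstyle\prod_j y_{j,u_j},\\
\sigma&\colon R\to Y, & x_{i_1,\dots,i_n}&\mapsto\textstyle\prod_j y_{j,i_j},\\
\pi&\colon Y^\bu\to Y, & y_{j,\bu}&\mapsto y_{j,1}+\dots+y_{j,a_j},
\end{align*}
where $\pi$ is the identity on $Y$. The distributive law gives
$\sigma\tau=\pi\eta$, and we call this map $\sigma_\Delta$. Kirkup's
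ideals are
\[
K_\Delta=\ker\tau,\qquad Q_\Delta=\ker\eta,\qquad
P_\Delta=\ker\sigma_\Delta .
\]
All three are homogeneous primes.

\section{The Main Component}\label{mainsec}

\subsection{The Main Theorem}
Let $S'\subset S_\Delta$ be the subalgebra generated by those $X_u$ with
$u_j\ne a_j$ for all $j$.

\begin{thm}\label{main}
For every simplicial complex $\Delta$ we have
$P_\Delta=K_\Delta+Q_\Delta$. In particular, this sum is prime and
$P_\Delta=\rad(K_\Delta+Q_\Delta)$.
\end{thm}

\begin{proof}
Since $\sigma_\Delta=\sigma\tau=\pi\eta$, we have
$K_\Delta+Q_\Delta\subset P_\Delta$. Conversely, let $f\in P_\Delta$.
Whenever $u_j=a_j$, the rule
\begin{equation}\label{rule}
X_u\equiv X_{u[j,\bu]}-\sum_{i<a_j}X_{u[j,i]}\pmod{K_\Delta}
\end{equation}
removes $a_j$ from position $j$. Applying it for $j=1,\dots,n$ in turn, we
find $g\in S'$ with $f-g\in K_\Delta$. Then $\sigma_\Delta(g)=0$. The
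substitution
\[
y_{j,a_j}\longmapsto y_{j,\bu}-\sum_{i<a_j}y_{j,i}\qquad(1\le j\le n)
\]
turns $\sigma_\Delta(X_u)$ into $\eta(X_u)$ for each variable $X_u$ of
$S'$, so it turns $\sigma_\Delta(g)$ into $\eta(g)$. Hence $\eta(g)=0$,
and $f=(f-g)+g\in K_\Delta+Q_\Delta$.
\end{proof}

The proof also identifies the quotient ring. With a new variable $t$, put
\[
C_\Delta=\K\Bigl[\,t\prod_{j\in F}y_{j,i_j}\Bigm|
F\in\Delta,\ 1\le i_j<a_j\Bigr].
\]

\begin{corollary}\label{toric}
The ring $S_\Delta/P_\Delta$ is isomorphic to $C_\Delta$, and its
dimension is $1+\sum_{\{j\}\in\Delta}(a_j-1)$.
\end{corollary}

\begin{proof}
We have just seen that $S_\Delta=S'+K_\Delta$ and
$S'\cap P_\Delta=S'\cap Q_\Delta$, so $S_\Delta/P_\Delta\cong\eta(S')$.
If $g\in S'$ is a form of degree $d$, then for each $j$ the polynomial
$\eta(g)$ is homogeneous of degree $d$ in
$y_{j,1},\dots,y_{j,a_j-1},y_{j,\bu}$. No information is lost by setting
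every $y_{j,\bu}=1$ and multiplying by $t^d$, and this identifies
$\eta(S')$ with $C_\Delta$. The fraction field of $C_\Delta$ is generated
by $t$ and the $y_{j,i}$ with $\{j\}\in\Delta$ and $i<a_j$.
\end{proof}

We borrow our running example from \cite{Kir}. It has $n=3$, all $a_j=2$,
and facets $\{1,2\},\{1,3\},\{2,3\}$. Rule \eqref{rule} gives, for
instance,
\[
X_{2,2,\bu}\equiv X_{\bu,\bu,\bu}-X_{1,\bu,\bu}-X_{\bu,1,\bu}+X_{1,1,\bu}.
\]
Writing $y_j$ for $y_{j,1}$, we get
$C_\Delta=\K[t,\,ty_1,\,ty_2,\,ty_3,\,ty_1y_2,\,ty_1y_3,\,ty_2y_3]$.

\subsection{The Relationship Between $P_\Delta$ and $I_\Delta$}
The consequences that Kirkup draws from his main theorem
\cite[Corollaries~8 and~9]{Kir} come from one congruence. Let $x^{(j)}_i$
be the form $x_u$ whose index has $i$ in position $j$ and $\bu$ elsewhere.
In particular, $x^{(j)}_\bu=\sum_{i=1}^{a_j}x^{(j)}_i=x_+$.

\begin{lemma}\label{factor}
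If $\supp u\in\Delta$, then
$x_+^{n-1}x_u\equiv\prod_{j=1}^n x^{(j)}_{u_j}\pmod{I_\Delta}$.
\end{lemma}

\begin{proof}
For $j\in\supp u$, sum \eqref{minor} over all $v$ with the same support as
$u$. The result is $x_+x_u\equiv x^{(j)}_{u_j}x_{u[j,\bu]}$, which also
holds trivially if $u_j=\bu$. Apply this for $j=1,\dots,n-1$ in turn.
\end{proof}

\begin{corollary}
The ideal $\tau(P_\Delta)R$ is prime and equals $(I_\Delta:x_+^\infty)$.
Hence it is the unique minimal prime of $I_\Delta$ that avoids $x_+$.
\end{corollary}

\begin{proof}
The algebra $\tau(S_\Delta)$ is generated by linear forms, so $R$ is a
polynomial ring over it. Thus $R/\tau(P_\Delta)R$ is a polynomial ring
over the domain $S_\Delta/P_\Delta$. The prime $\tau(P_\Delta)R$ avoids
$x_+$ because $\sigma(x_+)\ne0$, and it contains $I_\Delta$ because the
minors \eqref{minor} lie in $\tau(Q_\Delta)$. So it contains
$(I_\Delta:x_+^\infty)$.

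Conversely, let $f\in P_\Delta$ be a form of degree $d$. By
Lemma~\ref{factor}, $x_+^{(n-1)d}\tau(f)$ is congruent modulo $I_\Delta$
to the value of $\sigma_\Delta(f)$ at $y_{j,i}=x^{(j)}_i$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stat}]
Let $B^I$ be the completely independent table with entries
$x_+(B)^{1-n}\prod_j x^{(j)}_{i_j}(B)$. If $\supp u\in\Delta$, then
\[
x_u(B^I)=x_+(B)^{1-n}\prod_j x^{(j)}_{u_j}(B)=x_u(B)
\]
by Lemma~\ref{factor}. Take $B^0=B-B^I$.
\end{proof}

\section{Complexes With at Most Three Facets}\label{threesec}

\subsection{Monomial Algebras in General}
We need the following form of Hochster's theorem \cite{Ho}. A reader who
knows it can go on to Section~\ref{coversec}. The proof is the familiar
Frobenius argument of Hochster and Huneke \cite{HH}, written out for
monomials.

\begin{thm}[Hochster]\label{hochster}
Let $M\subset\N^N$ be a finitely generated monoid. Suppose that
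$M=\{\alpha\in\Z^N\mid\ell(\alpha)\ge0\text{ for all }\ell\in\Lambda\}$,
where $\Lambda$ is a finite set of linear forms with integer coefficients.
Then $C=\K[z^\alpha\mid\alpha\in M]$ is Cohen--Macaulay.
\end{thm}

\begin{proof}
The dimension $r$ of $C$ is the rank of $M$. If $C$ is generated by $m$
nonconstant monomials, then it is Cohen--Macaulay exactly when their
Koszul homology $H_i$ vanishes for $i>m-r$ \cite[\S1.6]{BH}. In each
degree the Koszul complex is given by integer matrices independent of
$\K$. Their ranks depend only on the characteristic and are largest in
characteristic zero. So we may assume that $\K=\Fp$.

Take a graded Noether normalization
$A=\K[\theta_1,\dots,\theta_r]\subset C$. Let $E\subset C$ be a free
$A$-submodule of maximal rank, and choose $0\ne g\in A$ with
$gC\subset E$. Scale $g$ so that one of its monomials $z^\alpha$ has
coefficient $1$. Let $q$ be a power of $p$ that exceeds $\deg g$ and all
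the numbers $\ell(\alpha)$. If $\beta\in\Z^N$ and $\alpha+q\beta\in M$,
then $\ell(\beta)>-1$ for all $\ell\in\Lambda$, so $\beta\in M$. We may
therefore define a $\K$-linear map $\psi\colon C\to C$ that sends each
$z^{\alpha+q\beta}$ to $z^\beta$ and all other monomials to $0$. It
satisfies $\psi(sf^q)=\psi(s)f$ for $s,f\in C$, and $\psi(g)=1$ because
$q>\deg g$.

Suppose that $\theta_{k+1}f\in(\theta_1,\dots,\theta_k)C$. Then
$\theta_{k+1}^q\,gf^q\in(\theta_1^q,\dots,\theta_k^q)E$. Since $gf^q$ lies
in the free $A$-module $E$, we get $gf^q=\sum_{i\le k}s_i\theta_i^q$ with
$s_i\in E$. Applying $\psi$ gives $f=\sum_{i\le k}\psi(s_i)\theta_i$.
Thus $\theta_1,\dots,\theta_r$ is a regular sequence.
\end{proof}

\subsection{The Monomials of $C_\Delta$}\label{coversec}
For a monomial $t^dy^b=t^d\prod_j\prod_{i<a_j}y_{j,i}^{b_{j,i}}$, put
$c_j=\sum_i b_{j,i}$. The next lemma holds for any number of facets.

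\begin{lemma}\label{cover}
The monomial $t^dy^b$ lies in $C_\Delta$ if and only if there is a list of
$d$ facets, with repetition allowed, that covers each $j$ at least $c_j$
times.
\end{lemma}

\begin{proof}
Given a product of $d$ generators, enlarge each of their faces to a facet.
Conversely, given the list, assign for each $j$ the $c_j$ factors
$y_{j,i}$ of $y^b$ to different members of the list that contain $j$. The
factors assigned to any one member, multiplied by $t$, form a generator of
$C_\Delta$.
\end{proof}

\subsection{Perfection for Three Facets}

\begin{thm}\label{three}
If $\Delta$ has at most three facets, then $P_\Delta$ is perfect, and
$S_\Delta/P_\Delta$ is Cohen--Macaulay of dimension
$1+\sum_{\{j\}\in\Delta}(a_j-1)$.
\end{thm}

When every $j$ is a vertex of $\Delta$, this number is $1-n+\sum a_j$. It
is called the grade in the statement of \cite[Theorem~23]{Kir}, but the
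proof there computes it as the depth of the quotient ring, and that is the
correct reading.

\begin{proof}
Call the facets $F_1,F_2,F_3$, repeating one if necessary. By
Lemma~\ref{cover}, an integer vector $(d,b)$ is the exponent of a monomial
in $C_\Delta$ if and only if $b\ge0$ and there are integers
$m_1,m_2,m_3\ge0$ with
\[
m_1+m_2+m_3=d,\qquad c_j\le\sum_{k\,:\,j\in F_k}m_k\quad\text{for all }j.
\]
Each sum on the right is $0$, $d$, some $m_k$, or some $d-m_k$. The first
two kinds give conditions $c_j\le0$ or $c_j\le d$ on $(d,b)$ alone. The
others confine each $m_k$ to an interval $[l_k,h_k]$, where
\begin{align*}
l_k&=\max\bigl(\{0\}\cup\{c_j\mid j\text{ lies in $F_k$ only}\}\bigr),\\
h_k&=\min\bigl(\{d\}\cup\{d-c_j\mid j\text{ lies in the other two only}\}\bigr).
\end{align*}
A sum of nonempty intervals of integers is an interval of integers. So
suitable $m_k$ exist exactly when
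\[
l_k\le h_k\quad(k=1,2,3),\qquad l_1+l_2+l_3\le d\le h_1+h_2+h_3 .
\]
Here the maxima occur only on the smaller side and the minima only on the
larger side. Hence these conditions amount to finitely many homogeneous
linear inequalities in $(d,b)$ with integer coefficients, and $C_\Delta$
is Cohen--Macaulay by Theorem~\ref{hochster}. Corollary~\ref{toric} and
the Auslander--Buchsbaum formula finish the proof.
\end{proof}

In the running example, the inequalities are $0\le c_j\le d$ and
$c_1+c_2+c_3\le2d$.

\section{An Example and Kirkup's Conjecture}\label{exsec}

\subsection{An Example in Which $P_\Delta$ Is Not Perfect}
With four facets, sums such as $m_1+m_2$ no longer constrain a single
$m_k$, and the theorem itself fails. The four sets below form the clutter
$Q_6$, a classical example of the failure of integrality in combinatorial
optimization \cite{Sey}.

\begin{proposition}\label{four}
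Let $n=6$, let all $a_j=2$, and let $\Delta$ have facets
\[
\{1,2,3\},\quad\{1,4,5\},\quad\{2,4,6\},\quad\{3,5,6\}.
\]
Then $P_\Delta$ is not perfect over any field.
\end{proposition}

\begin{proof}
The ring $C=C_\Delta$ has dimension $7$. It is generated by the monomials
$ty_G$ for $G\in\Delta$, where $y_G=\prod_{j\in G}y_{j,1}$. Put
$y=y_{\{1,\dots,6\}}$. Every vertex lies in exactly two facets, and any
two facets share exactly one vertex. So two facets never cover all the
vertices, while three distinct facets always do. By Lemma~\ref{cover},
$w=t^3y$ lies in $C$ but not in $tC$.

Let $G$ be a face that is not a facet. It is contained in a pair
$\{i,j\}$ of vertices of some facet $F$. Take $F$, the other facet through
$i$, and the other facet through $j$. These three cover all the vertices,
and they cover $i$ and $j$ twice. Hence $t^3yy_G\in C$, that is,
$(ty_G)w\in tC$.

Thus the class of $w$ in $C/tC$ is nonzero and is annihilated by all but
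four of the generators of $C$. It generates a submodule of dimension at
most $4$. If $C$ were Cohen--Macaulay, then $C/tC$ would be
Cohen--Macaulay of dimension $6$, and by unmixedness
\cite[Theorem~2.1.2]{BH} each of its nonzero graded submodules would have
dimension $6$.
\end{proof}

\subsection{The Conjecture}
Conjecture~28 of \cite{Kir} makes three assertions about an arbitrary
complex. The equality $K_\Delta+Q_\Delta=P_\Delta$ holds by
Theorem~\ref{main}. The predicted dimension is correct by
\cite[Corollary~11]{BPS}, or by Corollary~\ref{toric}. Perfection holds
for up to three facets, and Proposition~\ref{four} shows that this bound
cannot be raised.

\begin{thebibliography}{HMQ23}

\bibitem[BDV08]{BDV}
J.~P. Brennan, L.~A. Dupont, and R.~H. Villarreal, \emph{Duality,
a-invariants and canonical modules of rings arising from linear
optimization problems}, arXiv:0812.0823.

\bibitem[BH98]{BH}
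W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed.,
Cambridge University Press, 1998.

\bibitem[BPS22]{BPS}
T.~Boege, S.~Petrovi\'c, and B.~Sturmfels, \emph{Marginal independence
models}, Proceedings of ISSAC '22, ACM, 2022. arXiv:2112.10287.

\bibitem[DR08]{DR}
M.~Drton and T.~S. Richardson, \emph{Binary models for marginal
independence}, J. R. Stat. Soc. Ser. B \textbf{70} (2008), 287--309.

\bibitem[DRV08]{DRV}
L.~A. Dupont, C.~Renter\'ia-M\'arquez, and R.~H. Villarreal, \emph{Systems
with the integer rounding property in normal monomial subrings},
arXiv:0803.1208.

\bibitem[HH90]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the
Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990),
31--116.

\bibitem[HMQ23]{HMQ}
J.~Herzog, S.~Moradi, and A.~A. Qureshi, \emph{Toric rings attached to
simplicial complexes}, arXiv:2302.03653.

\bibitem[Hoc72]{Ho}
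M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings
generated by monomials, and polytopes}, Ann. of Math. (2) \textbf{96}
(1972), 318--337.

\bibitem[HS02]{HS}
S.~Ho\c{s}ten and S.~Sullivant, \emph{Gr\"obner bases and polyhedral
geometry of reducible and cyclic models}, J. Combin. Theory Ser. A
\textbf{100} (2002), 277--301.

\bibitem[Kir07]{Kir}
G.~A. Kirkup, \emph{Random variables with completely independent
subcollections}, J. Algebra \textbf{309} (2007), 427--454. Statement
numbers refer to the arXiv version of September 2004.

\bibitem[PS24]{PS}
F.~Ponce-Carri\'on and S.~Sullivant, \emph{Marginal independence and
partial set partitions}, arXiv:2402.16292.

\bibitem[Sey77]{Sey}
P.~D. Seymour, \emph{The matroids with the max-flow min-cut property},
J. Combin. Theory Ser. B \textbf{23} (1977), 189--222.

\bibitem[Sul18]{Sul}
S.~Sullivant, \emph{Algebraic statistics}, Graduate Studies in
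Mathematics, vol.~194, American Mathematical Society, 2018.

\end{thebibliography}
\end{document}
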